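\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\bl}{bl}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tr}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Minimum-cost transposition factorizations in affine types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the minimum cost of a factorization into transpositions for every
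  element of the affine Weyl groups of types $B$ and $D$, where a transposition
  costs half of its total displacement. This proves two conjectures of Lewis and
  Tenner and answers their question about a formula in affine type $D$.
\end{abstract}

\section{Introduction}

Given a positive integer $n$, put $[n]=\{1,\dots,n\}$ and $N=2n+2$. Let $\tC_n$ be
the group of bijections $w$ of $\Z$ with $w(-x)=-w(x)$ and $w(x+N)=w(x)+N$ for all
$x$. We write $w=[w(1),\dots,w(n)]$. Consider the conditions
\begin{enumerate}[(1)]
\item $\#\{x>0: w(x)<0\}$ is even,
\item $\#\{x>n+1: w(x)<n+1\}$ is even.
\end{enumerate}
The first condition defines the subgroup $\tB_n$, and the two together define the
subgroup $\tD_n$, for which we assume $n\ge2$. These are the permutation models of
Eriksson and Eriksson \cite{EE98} for the affine Weyl groups, and their reflections
are called \emph{transpositions}. The \emph{total displacement} \cite{DG77} and the
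\emph{cost} of an element $w$ of one of these groups are
\[
\dis(w)=\sum_{i=1}^n|w(i)-i|,\qquad
\cost(w)=\min_{t_1\cdots t_k=w}\ \sum_{j=1}^k\frac{\dis(t_j)}2,
\]
where $t_1,\dots,t_k$ range over the transpositions of that group.

For the symmetric group, where $(i~j)$ costs $|i-j|$, Petersen and Tenner
\cite{PT15} proved that
\begin{equation}\label{eq:PT}
\cost(w)=\tfrac12\dis(w).
\end{equation}
Bagno, Biagioli, Novick, and Woo \cite{BBNW16} computed a related statistic, the
depth, in the finite groups $B_n$ and $D_n$. Lewis and Tenner \cite{LT24} showed
that \eqref{eq:PT} also holds in $B_n$, in the affine symmetric group, and in
$\tC_n$. Using \cite{BBNW16} they obtained for $w\in D_n$ the formula
\begin{equation}\label{eq:B}
\cost(w)=\tfrac12\dis(w)+\odd(w).
\end{equation}
Here $\odd(w)$ is the number of $g\in[n-1]$ such that $w$ permutes
$\{\pm1,\dots,\pm g\}$ and an odd number of $w(1),\dots,w(g)$ are negative. This
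left $\tB_n$ and $\tD_n$ as the only classical finite or affine Weyl groups without
a formula.

If $w\in\tB_n$, Lewis and Tenner conjectured that \eqref{eq:B} is still valid
\cite[Conjecture~4.2]{LT24}. In their notation,
$\odd(w)=\bl^{\tC}(w)-\bl^{\tB}(w)$.

If $w\in\tD_n$, they conjectured \cite[Conjecture~4.3]{LT24} that
\begin{equation}\label{eq:Dbound}
\tfrac12\dis(w)\le\cost(w)\le\dis(w),
\end{equation}
with $\cost(w)=\dis(w)$ exactly when
\begin{equation}\label{eq:Dext}
w=[1,\dots,i-1,\ i+2kN,\ i+1,\dots,n]\quad\text{for some $i\in[n]$ and $k\in\Z$.}
\end{equation}
They also asked whether there is a formula for the cost in $\tD_n$
\cite[Question~4.4]{LT24}. The first inequality in \eqref{eq:Dbound} holds in all
of these groups \cite[Corollary~3.3]{LT24}, and we know of no further progress on
the three problems.

In this paper we settle all three. To state the formula for $\tD_n$, call the
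multiples of $N$ \emph{walls of type $0$}, the odd multiples of $n+1$ \emph{walls of
type $n$}, and the numbers in $\pm(g+\frac12)+N\Z$ \emph{walls of type $g$} for
$0<g<n$. For each $i\in[n]$ count the walls of type $g$ between $i$ and $w(i)$. Let
$h_g$ be the largest of these $n$ counts and $s_g$ half of their sum. Let $e_g=1$ if
$0<g<n$, the number $s_g$ is odd, and the indices $i$ with a nonzero count are all
at most $g$ or all greater than $g$. Otherwise let $e_g=0$. Then
\begin{equation}\label{eq:D}
\cost(w)=2\max\{h_0,s_0\}+\sum_{g=1}^{n-1}\max\{h_g,\,s_g+e_g\}+2\max\{h_n,s_n\}.
\end{equation}
We deduce \eqref{eq:B}--\eqref{eq:D} from a stronger statement: a single
factorization of $w$ crosses the walls of every type as few times as possible. A
simultaneous minimum of this kind is known in finite Weyl groups from Postnikov's
work on the quantum Bruhat graph \cite{Pos05}. Our proof is elementary and does not
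use that result.

Here is the plan of the paper. In Section~\ref{sec:crossing} we introduce crossing
numbers and the degree of a factorization, and we state the main theorem. In
Section~\ref{sec:optimal} we prove it by a greedy construction. In
Section~\ref{sec:cost} we derive the two conjectures and the formula \eqref{eq:D}.

\section{Crossing numbers}
\label{sec:crossing}

Let $\Gamma$ be the group generated by $x\mapsto-x$ and $x\mapsto x+N$. It consists
of the translations by multiples of $N$ and the reflections in multiples of $n+1$.
Every $w\in\tC_n$ commutes with $\Gamma$ and fixes the multiples of $n+1$. We call
the remaining integers \emph{points}. The $\Gamma$-orbit of a point contains exactly
one element of $[n]$, the \emph{class} of the point, and $w$ permutes the classes.

Let $x$ and $y$ be points that have different classes or satisfy $x+y=2k(n+1)$ for
some $k\in\Z$. We write $\tr xy$ for the element of $\tC_n$ that exchanges $x$ and
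$y$ and fixes the points of all other classes. It is a \emph{double} transposition
in the first case and a \emph{single} transposition in the second. The
transpositions of $\tD_n$ are the double ones. The transpositions of $\tB_n$ are the
double ones and the single ones with $k$ odd.

For points $x,y$ and $0\le g\le n$, let $d_g(x,y)$ be the number of walls of type
$g$ between $x$ and $y$. This is a $\Gamma$-invariant pseudometric. Two consecutive
points are separated by exactly one wall, and hence
\begin{equation}\label{eq:length}
|x-y|=\sum_{g=0}^n a_g\,d_g(x,y),\qquad (a_0,\dots,a_n)=(2,1,\dots,1,2).
\end{equation}
A type $g$ is \emph{inner} if $0<g<n$. The walls of an inner type $g$ cut the line
into \emph{cells}. These alternate between \emph{low} cells, whose points have class
at most $g$, and \emph{high} cells, whose points have class greater than $g$. A low
cell contains one wall of type $0$ and a high cell contains none. Therefore
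\begin{align}
&d_g(x,y)\text{ is odd if and only if exactly one of $x,y$ has class at most $g$,}
\label{eq:parity}\\
&d_g(x,y)=2d_0(x,y)\text{ if both $x$ and $y$ have class greater than $g$.}
\label{eq:twice}
\end{align}

The \emph{crossing numbers} of $w\in\tC_n$ are $c_g(w,x)=d_g(x,w(x))$. They depend
only on the class of $x$. We set
\[
s_g(w)=\frac12\sum_{i=1}^n c_g(w,i),\qquad h_g(w)=\max_{i\in[n]}c_g(w,i).
\]
By \eqref{eq:length} we have
\begin{equation}\label{eq:dis}
\tfrac12\dis(w)=\sum_{g=0}^n a_g\,s_g(w).
\end{equation}
For $t=\tr xy$, the number $s_g(t)$ equals $d_g(x,y)$ if $t$ is double and
$\frac12d_g(x,y)$ if $t$ is single.

\begin{lem}\label{lem:basic}
Let $w\in\tC_n$.
\begin{enumerate}[(a)]
\item We have $w\in\tB_n$ if and only if $s_0(w)\in\Z$, and $w\in\tD_n$ if and only
  if $s_0(w),s_n(w)\in\Z$. Both subgroups are normal in $\tC_n$.
\item If $g$ is inner, then $c_g(w,i)$ is odd for as many $i\le g$ as $i>g$. In
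  particular $s_g(w)\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the pairs $(x,\mu)$, where $x$ is a point and $\mu$ is a wall of type $0$
between $x$ and $w(x)$. Each $\Gamma$-orbit of such pairs has exactly one member
with $x\in[n]$, and exactly one with $\mu=0$ and $x>0$. Thus
$2s_0(w)=\#\{x>0:w(x)<0\}$. In the same way $2s_n(w)=\#\{x>n+1:w(x)<n+1\}$. Since
$d_g(x,z)\equiv d_g(x,y)+d_g(y,z)\pmod 2$, the maps $2s_0$ and $2s_n$ give
homomorphisms to $\Z/2\Z$. This proves (a).

By \eqref{eq:parity}, $c_g(w,i)$ is odd exactly when the permutation of the classes
induced by $w$ moves $i$ out of $[g]$ or into $[g]$. The two kinds of $i$ are equal
in number, which proves (b).
\end{proof}

From now on $W$ denotes either $\tB_n$ with $n\ge1$ or $\tD_n$ with $n\ge2$.

\begin{defn}\label{def:m}
Let $w\in W$, and let $g$ be an inner type with $s_g(w)$ odd. We say that $g$ is
\emph{low-blocked} for $w$ if $c_g(w,i)=0$ for all $i\le g$, and \emph{high-blocked}
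if $c_g(w,i)=0$ for all $i>g$. Put $e_g(w)=1$ if $g$ is low-blocked, or if $W=\tD_n$
and $g$ is high-blocked. In all other cases, including $g=0$ and $g=n$, put
$e_g(w)=0$. Define $m(w)=(m_0(w),\dots,m_n(w))$ by
\[
m_g(w)=
\begin{cases}
s_g(w)+e_g(w) & \text{if $W=\tB_n$,}\\
\max\{h_g(w),\ s_g(w)+e_g(w)\} & \text{if $W=\tD_n$.}
\end{cases}
\]
\end{defn}

We will often use the following consequence of Lemma~\ref{lem:basic}(b).
\begin{equation}\label{eq:even}
\text{If $g$ is low- or high-blocked, the numbers $c_g(w,i)$ are even and not all zero.}
\end{equation}

A \emph{factorization} of $w\in W$ is a sequence $\tau=(t_1,\dots,t_k)$ of
transpositions of $W$ with $t_1\cdots t_k=w$. Its \emph{degree} is the vector
$\deg\tau$ with coordinates
\[
\deg_g\tau=s_g(t_1)+\dots+s_g(t_k),\qquad 0\le g\le n.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $w\in W$. Every factorization $\tau$ of $w$ satisfies $\deg_g\tau\ge m_g(w)$ for
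all $0\le g\le n$, and some factorization of $w$ has degree $m(w)$.
\end{thm}

For example, let $w=[2,7,-11]\in\tD_3$. For $g=0,1,2,3$ the triples
$(c_g(w,i))_{i\in[3]}$ are
\[
(0,0,2),\qquad(1,1,4),\qquad(0,2,4),\qquad(0,1,1),
\]
so $m(w)=(2,4,4,1)$. Multiplying $w$ on the right successively by $\tr23$, $\tr12$,
$\tr1{-2}$, $\tr25$, $\tr23$, $\tr1{-2}$, $\tr13$ gives
\[
[2,-11,7],\quad[-11,2,7],\quad[-2,11,7],\quad[-2,1,-3],\quad[-2,-3,1],\quad
[3,2,1],\quad[1,2,3].
\]
The resulting factorization has degree $(2,4,4,1)$. Its cost is $14$, whereas
$\frac12\dis(w)=10$.

\section{Optimal factorizations}
\label{sec:optimal}

In this section we prove Theorem~\ref{thm:main}. A factorization of $w$ is
\emph{optimal} if its degree is $m(w)$. For $n\ge2$, let
\[
I=\begin{cases}\{1,\dots,n\}&\text{if $W=\tB_n$,}\\
\{1,\dots,n-1\}&\text{if $W=\tD_n$,}\end{cases}
\qquad\qquad
\norm w=\sum_{g\in I}m_g(w)\in\tfrac12\Z .
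\]
A factorization $\tau$ of $w$ is \emph{tight} if $\deg_g\tau=m_g(w)$ for all
$g\in I$.

Put $\epsilon_1=\tr1{-1}$ and $\epsilon_n=\tr n{n+2}$. If $\norm w=0$, then $w$ lies
in the group generated by $\epsilon_1$ (and $\epsilon_n$, if $W=\tD_n$), so $w=\id$
by Lemma~\ref{lem:basic}(a). Every transposition $t$ of $W$ has $s_g(t)>0$ for some
$g\in I$.

We need three symmetries. Conjugation by $\epsilon_1$ preserves $W$ and its set of
transpositions. Since $d_g(x,\epsilon_1(x))=0$ for $g\ge1$, it preserves all
crossing numbers of types $g\ge1$. If $W=\tD_n$, we also have the automorphism
$w\mapsto w^*$ given by $w^*(x)=n+1-w(n+1-x)$. It permutes the transpositions and
satisfies $c_g(w^*,n+1-i)=c_{n-g}(w,i)$, so that $m_g(w^*)=m_{n-g}(w)$. Finally,
still for $W=\tD_n$, conjugation by $\epsilon_n=\epsilon_1^*$ preserves all crossing
numbers of types $g\le n-1$. Each of the three symmetries preserves $\norm w$ and
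sends tight factorizations to tight factorizations.

The proof has four parts.
\begin{enumerate}
\item The vector $m(w)$ is a lower bound for the degree. (Lemma~\ref{lem:lower})
\item A tight factorization is optimal. (Lemma~\ref{lem:ends})
\item If $w(1)=1$, the rank can be lowered. (Lemma~\ref{lem:delete})
\item Otherwise $\norm w$ can be lowered without loss. (Lemma~\ref{lem:step})
\end{enumerate}
We begin with the first three, which are short. The bound $\deg_g\tau\ge s_g(w)$ in
the next lemma is the triangle inequality argument of
\cite[Proposition~3.2]{LT24}, applied to one type of wall at a time.

\begin{lem}\label{lem:lower}
If $\tau$ is a factorization of $w\in W$, then $\deg_g\tau\ge m_g(w)$ for all
$0\le g\le n$.
\end{lem}

\begin{proof}
Let $\tau=(t_1,\dots,t_k)$. For $i\in[n]$ put $i^{(j)}=t_{j+1}\cdots t_k(i)$, so
that $i^{(k)}=i$ and $i^{(0)}=w(i)$. The triangle inequality gives
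\begin{equation}\label{eq:triangle}
c_g(w,i)\le\sum_{j=1}^k c_g(t_j,i^{(j)}).
\end{equation}
For fixed $j$ the points $1^{(j)},\dots,n^{(j)}$ have distinct classes, so summing
over $i$ gives $s_g(w)\le\deg_g\tau$. If $W=\tD_n$, every $t_j$ is double and
$c_g(t_j,x)\le s_g(t_j)$ for all $x$. In this case \eqref{eq:triangle} also gives
$h_g(w)\le\deg_g\tau$.

Suppose that $g$ is low-blocked and $\deg_g\tau=s_g(w)$. Then \eqref{eq:triangle} is
an equality for every $i$. For $i\le g$ all its terms vanish, so the points
$i^{(j)}$ stay in the low cell containing $0$. For each $j$ the points
$1^{(j)},\dots,g^{(j)}$ therefore represent the classes $1,\dots,g$, and so
$c_g(t_j,i)=0$ for all $i\le g$. Consequently, if $t_j=\tr xy$ has $s_g(t_j)>0$,
then $x$ and $y$ lie in high cells. If $t_j$ is double, $s_g(t_j)=d_g(x,y)$ is even.
If $t_j$ is single, the midpoint of $x$ and $y$ is the center of a high cell. Then
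$d_g(x,y)$ is a multiple of $4$, and again $s_g(t_j)$ is even. Thus $\deg_g\tau$ is
even, while $s_g(w)$ is odd. This contradiction shows that $\deg_g\tau\ge s_g(w)+1$,
both numbers being integers. The high-blocked case in $\tD_n$ follows by applying
$w\mapsto w^*$.
\end{proof}

The next proof compares a factorization with the one obtained by toggling the signs
of its factors. Such toggling is also used by Kim, Seo, and Shin \cite{KSS14} to
pair up the lifts of a transitive factorization to type $B$.

\begin{lem}\label{lem:ends}
If $n\ge2$, every tight factorization is optimal.
\end{lem}

\begin{proof}
Write $v'=\epsilon_1v\epsilon_1$ for $v\in\tC_n$. We claim that for $i\in[n]$,
\begin{equation}\label{eq:toggle}
c_0(v,i)+c_0(v',i)=
\begin{cases}
c_1(v,i)+2&\text{if $i=1$ and $v(1)=-1$,}\\
c_1(v,i)&\text{otherwise.}
\end{cases}
\end{equation}
With $x=i$ and $y=v(i)$, the left side is
$d_0(x,y)+d_0(\epsilon_1(x),\epsilon_1(y))$. We compare the contribution of a wall
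$\mu$ of type $0$ to this sum with the contribution of the two walls
$\mu\pm\frac32$ to $d_1(x,y)$. If neither $x$ nor $y$ is in $\{\mu-1,\mu+1\}$, the
two contributions are both $0$ or both $2$. If exactly one of them is, both are $1$.
If $x=y$, both are $0$. If $\{x,y\}=\{\mu-1,\mu+1\}$, they are $2$ and $0$. This
proves \eqref{eq:toggle}.

Let $\tau=(t_1,\dots,t_k)$ be a tight factorization of $w$. Then
$\tau'=(t_1',\dots,t_k')$ is a factorization of $w'$. No transposition of $W$ sends
$1$ to $-1$, so \eqref{eq:toggle} gives
\[
\deg_0\tau+\deg_0\tau'=\deg_1\tau=m_1(w).
\]
By Lemma~\ref{lem:lower}, $\deg_0\tau\ge m_0(w)$ and $\deg_0\tau'\ge m_0(w')$. Hence
$\deg_0\tau=m_0(w)$ will follow from
\begin{equation}\label{eq:m1}
m_1(w)\le m_0(w)+m_0(w').
\end{equation}
By \eqref{eq:toggle} we have $h_1(w)\le h_0(w)+h_0(w')$ and
$s_1(w)\le s_0(w)+s_0(w')$, which gives \eqref{eq:m1} when $e_1(w)=0$. Suppose that
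the type $1$ is low-blocked, so that $w(1)=\pm1$. If $w(1)=1$, then $w'=w$ and
$s_1(w)=2s_0(w)$ is even, which is impossible. So $w(1)=-1$, and \eqref{eq:toggle}
gives $s_1(w)+1=s_0(w)+s_0(w')$, which implies \eqref{eq:m1}. If $W=\tD_n$ and the
type $1$ is high-blocked, then $h_1(w)=2s_1(w)\ge s_1(w)+1$. Thus $m_1(w)=h_1(w)$,
and \eqref{eq:m1} holds again.

This finishes the proof for $\tB_n$. For $\tD_n$, the equality $\deg_n\tau=m_n(w)$
follows by applying $w\mapsto w^*$.
\end{proof}

\begin{lem}\label{lem:delete}
Let $n\ge2$ and $W\ne\tD_2$. Assume that Theorem~\ref{thm:main} holds for the group
$W^-$ of the same type and rank $n-1$. Then every $w\in W$ with $w(1)=1$ has an
optimal factorization.
\end{lem}

\begin{proof}
Consider the increasing bijection from the points for rank $n-1$ to the points of
classes $2,\dots,n$ for rank $n$ that sends $1$ to $2$. It induces an isomorphism
$\iota$ from $W^-$ onto the stabilizer of $1$ in $W$, and $\iota$ sends
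transpositions to transpositions. For $v\in W^-$ and $i,g\in[n-1]$ we have
\begin{gather*}
c_0(\iota(v),i+1)=c_0(v,i),\qquad c_1(\iota(v),i+1)=2c_0(v,i),\\
c_{g+1}(\iota(v),i+1)=c_g(v,i),
\end{gather*}
where the second equality comes from \eqref{eq:twice}. Let $w=\iota(v)$. By these
equalities, the image of an optimal factorization of $v$ has degree
\[
(m_0(v),\,2m_0(v),\,m_1(v),\dots,m_{n-1}(v)).
\]
They also show that $m_0(w)=m_0(v)$, $m_1(w)\ge2m_0(v)$, and $m_{g+1}(w)=m_g(v)$ for
$g\in[n-1]$. So the degree is at most $m(w)$ in each coordinate, and it equals
$m(w)$ by Lemma~\ref{lem:lower}.
\end{proof}

We come to the main step. Lewis and Tenner prove \eqref{eq:PT} by removing a
transposition $\tr yp$ with $w(p)\le y<p\le w(y)$, see
\cite[Lemmas~3.4 and~3.5]{LT24}. In their groups any such pair will do. In $\tB_n$
and $\tD_n$ it may create a blocked type or fail to lower $h_g$, and sometimes no
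such pair is available. We will take for $p$ the point that is sent farthest to the
left, and for $y$ the point between $-p$ and $p$ that is sent farthest to the right.

Let $\Omega$ be the set of points $x$ with $0<x<N$. It consists of the numbers $i$
and $N-i$ for $i\in[n]$.

\begin{lem}\label{lem:step}
Let $n\ge2$, let $w\in W$ with $w\ne\id$, and let $p\in\Omega$ be the point at which
$w$ takes its smallest value on $\Omega$. Assume that $w(1)\ge-1$, that $w(1)\ne1$
unless $W=\tD_2$, and that $p\le n$ if $W=\tD_n$. Then one of the following holds.
\begin{enumerate}[(A)]
\item There is a transposition $t$ of $W$ with $m_g(wt)\le m_g(w)-s_g(t)$ for all
  $g\in I$.
\item We have $w=uv$ for some $u,v\in W\setminus\{\id\}$ with
  $m_g(u)+m_g(v)\le m_g(w)$ for all $g\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $w(\Omega)$ is symmetric about $n+1$ and contains an integer congruent to
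$1$ modulo $N$. So it is not contained in $[2,N-2]$, and $w(p)\le1$.

Next we show that $p\ne1$. Otherwise $w(p)=w(1)=\pm1$. If $w(1)=-1$, then $w$ maps
$\Omega\setminus\{1,N-1\}$ into $\Omega$. Thus $s_0(w)=\frac12$, contradicting
Lemma~\ref{lem:basic}(a). If $w(1)=1$, then $W=\tD_2$ and $w(\Omega)=\Omega$. Thus
$w$ is $\id$ or $\epsilon_2$, and both are excluded.

Let $g$ be inner and $g<i\le n$. One of the points $x\in\{i,N-i\}$ satisfies
$w(x)\le x$. It lies in the same cell as $g+1$, and $w(p)\le w(x)$. Hence
\begin{equation}\label{eq:R}
c_g(w,i)\le d_g(w(p),g+1)\qquad\text{for all $i>g$.}
\end{equation}
If $g<p\le n$, the right side of \eqref{eq:R} equals $c_g(w,p)$ and is positive.
When $p\le n$, let $y$ be the element of $\{\pm1,\dots,\pm(p-1)\}$ with the largest
value $w(y)$. We distinguish three cases.

\smallskip
\emph{Case 1: $p>n$.} Then $W=\tB_n$. Put $q=N-p\in[n]$, and let $t$ be the single
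transposition $\tr qp$. We have $wt(q)=w(p)\le q<p$, and so
\[
c_g(wt,q)=c_g(w,q)-d_g(q,p).
\]
The other classes keep their crossing numbers. Thus $s_g(wt)=s_g(w)-s_g(t)$ for all
$g$, and it remains to show $e_g(wt)\le e_g(w)$ for inner $g$. If $g<q$, then
$d_g(q,p)=0$ and nothing changes. Suppose that $g\ge q$ is low-blocked for $wt$.
Then $c_g(wt,q)=0$, so $w(p)$ lies in the low cell containing $0$. Now \eqref{eq:R}
gives $c_g(wt,i)=c_g(w,i)\le1$ for all $i>g$, contradicting \eqref{eq:even}. Hence
(A) holds.

\smallskip
\emph{Case 2: $p\le n$ and $w(y)\ge p$.} Put $q=|y|$ and $t=\tr yp$. If $y>0$, then
$w(p)\le1\le y$. If $y<0$, then $w(p)\le w(q)=-w(y)\le-p<y$. In both cases
\[
w(p)\le y<p\le w(y).
\]
Fix $g\in I$, and write
\[
r=s_g(t)=d_g(y,p),\qquad a=c_g(w,p),\qquad b=c_g(w,q),\qquad s=s_g(w).
\]
Since $wt(y)=w(p)$ and $wt(p)=w(y)$, we have
\[
c_g(wt,q)=a-r,\qquad c_g(wt,p)=b-r,\qquad s_g(wt)=s-r,
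\]
and the other classes keep their crossing numbers. We show that
$m_g(wt)\le m_g(w)-r$, which gives (A).

If $r=0$, then $p$ and $q$ are both at most $g$ or both greater than $g$, and their
crossing numbers are exchanged. So $m_g(wt)=m_g(w)$.

Now let $r>0$, so that $g<p$. For $i\le g$, one of the points $x\in\{i,-i\}$
satisfies $x\le w(x)\le w(y)$, and it lies in the same cell as $g$. Hence
\begin{equation}\label{eq:L}
c_g(w,i)\le d_g(g,w(y))\qquad\text{for all $i\le g$.}
\end{equation}
There are two possibilities: $r=1$ and $q\le g$, or $r=2$ and $y<-g$.

Suppose that $r=1$. The right side of \eqref{eq:L} is then $b$, and $a,b\ge1$. Let
$c=c_g(w,i)$ with $i\ne p,q$. By \eqref{eq:R} and \eqref{eq:L} we have
$c\le\max\{a,b\}<a+b$. So $2s\ge a+b+c>2c$, that is, $c\le s-1$. Therefore
\begin{equation}\label{eq:hdrop}
h_g(wt)\le\max\{h_g(w),s\}-1,
\end{equation}
and we are done if $e_g(wt)=0$.

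If $g$ were low-blocked for $wt$, we would have $a=1$. This forces $b\le2$. Indeed,
$b\ge3$ means that $w(y)>N+g$. One of $-y$ and $N-y$ lies in $\Omega$, and its image
is at most $N-w(y)$. This would give $w(p)<-g$, and hence $a\ge2$. From $a=1$,
$b\le2$, and \eqref{eq:R} we get $c_g(wt,i)\le1$ for all $i>g$, contradicting
\eqref{eq:even}.

If $W=\tD_n$ and $g$ is high-blocked for $wt$, then $b=1$. By \eqref{eq:L} and
\eqref{eq:even}, $q$ is the only class with $c_g(wt,\cdot)\ne0$. Thus
$h_g(wt)=2s_g(wt)\ge s_g(wt)+1$. So $m_g(wt)=h_g(wt)$, and \eqref{eq:hdrop} gives
the claim.

Suppose that $r=2$. Then $p,q>g$, we have $a\ge b\ge2$ by \eqref{eq:R}, and the
right side of \eqref{eq:L} is $b-1$. If $g$ is low-blocked for $wt$, it is
low-blocked for $w$, because the classes $i\le g$ are not affected and
$s_g(wt)\equiv s\pmod2$. If $g$ were high-blocked for $wt$, we would have $a=b=2$.
Then $c_g(wt,i)\le1$ for all $i\le g$, contradicting \eqref{eq:even}. Hence
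$e_g(wt)\le e_g(w)$, which settles the claim for $\tB_n$.

For $\tD_n$ we must also show that $c=c_g(w,i)$ is at most $m_g(w)-2$ when
$i\ne p,q$. By \eqref{eq:R} and \eqref{eq:L} we have $c\le a$, so
$2s\ge a+b+c\ge2c+2$. There is nothing to prove unless $c=s-1$. In that case $c=a$,
$b=2$, and all classes other than $i,p,q$ have crossing number $0$. Since $c>b-1$,
we have $i>g$ by \eqref{eq:L}. So $c_g(w,j)=0$ for all $j\le g$, and $a$ is even by
Lemma~\ref{lem:basic}(b). Then $s=a+1$ is odd, $g$ is low-blocked for $w$, and
$m_g(w)\ge s+1=c+2$.

\smallskip
\emph{Case 3: $p\le n$ and $w(y)<p$.} Put $g=p-1$. Then $w$ permutes
$\{\pm1,\dots,\pm g\}$, so $c_g(w,i)=0$ for $i\le g$. Write $a=c_g(w,p)$ and
$s=s_g(w)$. By \eqref{eq:R} and Lemma~\ref{lem:basic}(b), $a=h_g(w)$ is even and
positive.

First suppose that $s$ is odd, or that $W=\tD_n$ and $a>s$. Let $t=\tr gp$. Then
$s_g(t)=1$ and $s_f(t)=0$ for $f\ne g$. As in the case $r=0$ above, $m_f(wt)=m_f(w)$
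for all $f\in I$ other than $g$. For the type $g$ we have
\[
c_g(wt,g)=a-1,\qquad c_g(wt,p)=1,
\]
and the other crossing numbers do not change. So $s_g(wt)=s$, and $e_g(wt)=0$ by
\eqref{eq:even}. If $W=\tD_n$ and $a>s$, the other crossing numbers are at most
$2s-a<s$, and $m_g(wt)=a-1\le m_g(w)-1$. Otherwise $s$ is odd, and we have
$m_g(w)=s+1$ and $m_g(wt)=s$. Hence (A) holds.

Finally suppose that $s$ is even, and that $a\le s$ if $W=\tD_n$. Write $w=uv$,
where $u$ agrees with $w$ on the points of class at most $g$, $v$ agrees with $w$ on
the points of class greater than $g$, and each of them fixes all other points. By
\eqref{eq:twice} we have $s_0(v)=s/2\in\Z$, and clearly $s_n(v)=s_n(w)$. So $v\in W$
by Lemma~\ref{lem:basic}(a), and then $u\in W$. Since $a>0$, we have $v\ne\id$. If
$u=\id$, then $w(1)=1$, so $W=\tD_2$ and $a=2s>s$, a contradiction. Thus $u\ne\id$.

Let $f\in I$. If $f\ge g$, then $m_f(u)=0$ and $m_f(v)=m_f(w)$. Let $f<g$. By
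\eqref{eq:twice}, $c_f(v,i)=c_g(v,i)$ for all $i$, and hence $m_f(v)=s_f(v)=s$.
Since $u$ permutes $\{\pm1,\dots,\pm g\}$ and fixes the classes above $g$, we have
$c_f(u,i)\le1$ for $i\le f$ and $c_f(u,i)\le2$ for $i>f$. By \eqref{eq:even}, $f$ is
not high-blocked for $u$. Moreover, $h_f(u)>s_f(u)$ is possible only if $h_f(u)=2$
and $s_f(u)=1$, and then $f$ is low-blocked for $u$. It follows that
$m_f(u)=s_f(u)+e_f(u)$. If $f$ is low-blocked for $u$, it is low-blocked for $w$,
because $s_f(w)=s_f(u)+s$ and $s$ is even. Therefore
\[
m_f(u)+m_f(v)\le s_f(w)+e_f(w)\le m_f(w),
\]
and (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower} we only need to find an optimal factorization. We use
induction on $n$.

Let $W=\tB_1$ and $w\ne\id$. Here $m(w)=(s_0(w),s_1(w))$. If $w(1)>1$, put $x=3$. If
$w(1)<1$, then $c_0(w,1)$ is even and positive, so $w(1)\le-5$, and we put $x=-5$.
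In both cases $t=\tr1x$ is a transposition of $\tB_1$, and $x$ lies weakly between
$1$ and $w(1)=wt(x)$. Thus $s_g(wt)=s_g(w)-s_g(t)$ for $g=0,1$, and we conclude by
induction on $\dis(w)$.

Let $n\ge2$. By Lemma~\ref{lem:ends} it is enough to find a tight factorization, and
we do so by induction on $\norm w$. The identity has the empty factorization, so let
$w\ne\id$. We first use the three symmetries to normalize $w$. If $w(1)<-1$, then
$\epsilon_1w\epsilon_1(1)=-\epsilon_1(w(1))>1$. So we may assume that $w(1)\ge-1$.

If $W=\tD_n$, we may likewise arrange that $w(n)\le n+2$ by conjugating by
$\epsilon_n$. This keeps the inequality $w(1)\ge-1$, since $\epsilon_n$ fixes $1$
and preserves the set $\{x:x\ge-1\}$. The two inequalities then hold for $w^*$ as
well. Let $\alpha$ and $\beta$ be the smallest and the largest of
$w(1),\dots,w(n)$. Replacing $w$ by $w^*$ changes $\alpha+\beta$ into
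$N-\alpha-\beta$, so we may assume that $\alpha+\beta\le n+1$. Then
$\alpha<N-\beta$, which means that the minimum of $w$ on $\Omega$ is attained in
$[n]$.

If now $w(1)=1$ and $W\ne\tD_2$, we apply Lemma~\ref{lem:delete}. Otherwise
Lemma~\ref{lem:step} applies. In case (A) we have $\norm{wt}<\norm w$, and we append
$t$ to a tight factorization of $wt$. In case (B) we have $\norm u,\norm v<\norm w$,
and we concatenate tight factorizations of $u$ and $v$. Either way we get a
factorization $\tau$ of $w$ with $\deg_g\tau\le m_g(w)$ for all $g\in I$. It is
tight by Lemma~\ref{lem:lower}.
\end{proof}

\section{The cost in affine types $B$ and $D$}
\label{sec:cost}

By \eqref{eq:dis}, the cost of a factorization $\tau$ is $\sum_ga_g\deg_g\tau$.
Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{eq:cost}
\cost(w)=\sum_{g=0}^n a_g\,m_g(w)\qquad\text{for all $w\in W$.}
\end{equation}
We first obtain \cite[Conjecture~4.2]{LT24}.

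\begin{cor}\label{cor:B}
For every $w\in\tB_n$ we have $\cost(w)=\frac12\dis(w)+\odd(w)$.
\end{cor}

\begin{proof}
By \eqref{eq:dis} and \eqref{eq:cost}, $\cost(w)-\frac12\dis(w)$ is the number of
low-blocked types. Let $g$ be inner. We have $c_g(w,i)=0$ for all $i\le g$ if and
only if $w$ permutes $\{\pm1,\dots,\pm g\}$. In that case \eqref{eq:twice} and
Lemma~\ref{lem:basic}(a) give
\[
s_g(w)=\sum_{i>g}c_0(w,i)\equiv\sum_{i\le g}c_0(w,i)=\#\{i\in[g]:w(i)<0\}\pmod2 .
\]
So the low-blocked types are exactly the integers counted by $\odd(w)$.
\end{proof}

The next corollary answers \cite[Question~4.4]{LT24} and proves
\cite[Conjecture~4.3]{LT24}.

\begin{cor}\label{cor:D}
For every $w\in\tD_n$ the cost of $w$ is given by \eqref{eq:D}. It satisfies
\eqref{eq:Dbound}, and $\cost(w)=\dis(w)$ if and only if $w$ has the form
\eqref{eq:Dext}.
\end{cor}

\begin{proof}
The formula \eqref{eq:D} is \eqref{eq:cost}. We have $h_g(w)\le2s_g(w)$, and
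$e_g(w)=1$ implies $s_g(w)\ge1$. Hence $s_g(w)\le m_g(w)\le2s_g(w)$, and
\eqref{eq:Dbound} follows from \eqref{eq:dis}.

If at most one class has a nonzero crossing number of type $g$, then
$m_g(w)=h_g(w)=2s_g(w)$. If at least two classes do, then $h_g(w)<2s_g(w)$. We also
have $s_g(w)+e_g(w)<2s_g(w)$ in that case, since $e_g(w)=1$ implies $s_g(w)\ge2$ by
\eqref{eq:even}. Thus $\cost(w)=\dis(w)$ if and only if, for each $g$, at most one
of the numbers $c_g(w,i)$ is nonzero.

This condition clearly holds for the elements \eqref{eq:Dext}. Conversely, suppose
that it holds. All $s_g(w)$ are integers by Lemma~\ref{lem:basic}, so all crossing
numbers of $w$ are even. Let $i\in[n]$. By \eqref{eq:parity}, $w(i)$ has class $i$.
The number $c_0(w,i)+c_n(w,i)$ of multiples of $n+1$ between $i$ and $w(i)$ is even,
so $w(i)$ is not a mirror image of $i$ under $\Gamma$. Hence $w(i)=i+jN$ for some
$j\in\Z$, and $|j|=c_0(w,i)$ is even. Since at most one $c_0(w,i)$ is nonzero, $w$
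has the form \eqref{eq:Dext}.
\end{proof}

For example, $w=[-1,-2,-3,-24]$ lies in both $\tB_4$ and $\tD_4$, and
$\frac12\dis(w)=20$. We have
\[
(s_0(w),\dots,s_4(w))=(3,5,4,3,1),\qquad(h_0(w),\dots,h_4(w))=(3,6,6,6,2),
\]
and the types $1$ and $3$ are low-blocked. In $\tB_4$ we get $m(w)=(3,6,4,4,1)$ and
the cost is $22$. In $\tD_4$ we get $m(w)=(3,6,6,6,2)$ and the cost is $28$.

\begin{rmk}
By Theorem~\ref{thm:main}, the formula \eqref{eq:cost} remains true when the $a_g$
are arbitrary nonnegative weights and a transposition $t$ costs $\sum_ga_gs_g(t)$.
The model of Bj\"orner and Brenti \cite[Chapter~8]{BB05} has period $2n+1$ instead
of $2n+2$. As noted in \cite[Section~4.1]{LT24}, this changes the cost function. The
cost in that model is given by \eqref{eq:cost} with
$(a_0,\dots,a_n)=(2,1,\dots,1,1)$.
\end{rmk}

\begin{rmk}
If $w\in\tB_n$ permutes $\{\pm1,\dots,\pm n\}$, then $m_n(w)=0$, so an optimal
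factorization of $w$ uses only transpositions of the finite group $D_n$. Thus
Corollary~\ref{cor:B} contains the formula \eqref{eq:B} for $D_n$, which is
\cite[Theorem~3.7]{LT24}, with a proof that does not depend on the depth formula of
\cite{BBNW16}.
\end{rmk}

\end{document}
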